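\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MWIS}{\textsc{MWIS}}

\title{Approximating independent sets in broom-free and\\ double-broom-free graphs in quasipolynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{broom} is a path with $d$ leaves attached to one end, and a \emph{double broom} has $d$ leaves attached to each end. We prove that if a fixed double broom is forbidden as an induced subgraph, then \textsc{Maximum Weight Independent Set} can be approximated within $\Oh(\log n/\log\log n)$ in quasipolynomial time. If a broom is forbidden, then a $d$-approximation can be found in time $n^{\Oh(\log^2 n)}$. The previous algorithm for brooms, due to Bacs\'o et al., was for the unweighted problem and took time $2^{\Oh(n^{3/4}\log n)}$. As a consequence, for every graph $H$ outside one explicit family of forests, the problem in $H$-free graphs either has an $o(\log n)$-approximation in quasipolynomial time or is hard to approximate within $2^{(\log n)^{1-\eps}}$, and we determine which alternative holds.
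\end{abstract}

\section{Introduction}

In the \textsc{Maximum Weight Independent Set} (\MWIS) problem, the input is a graph with weights on its vertices, and the task is to select pairwise nonadjacent vertices of the largest total weight. In general graphs, even an $n^{1-\eps}$-approximation is $\mathsf{NP}$-hard to obtain~\cite{Zuc}. We study how much this improves when the input is \emph{$H$-free}, that is, has no induced subgraph isomorphic to a fixed graph $H$.

For exact algorithms and approximation schemes, the boundary is known up to quasipolynomial running time. If every component of $H$ is a path or a \emph{subdivided claw} (a subdivision of $K_{1,3}$), then \MWIS{} can be solved exactly in quasipolynomial time. This was shown first for paths~\cite{GL,PPR} and then in general~\cite{claws}. For all other $H$ the problem is $\mathsf{APX}$-hard~\cite{Ale,AK}.

The $\mathsf{APX}$-hard cases differ greatly from one another. Bonnet et al.~\cite{BTTW}, who began a systematic study of the achievable ratios, showed that the ratio has to be polynomial in $n$ whenever $H$ contains a cycle. At the other extreme, $K_{1,s}$-free graphs admit an $(s/2+\eps)$-approximation in polynomial time~\cite{Ber}. So the question is which forests, besides stars, paths, and subdivided claws, allow a constant or polylogarithmic ratio.

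The smallest trees containing both a large star and a long path are the brooms. The \emph{broom} $B_{\ell,d}$ consists of a path with $\ell$ edges and $d$ leaves attached to one of its ends. The \emph{double broom} $D_{\ell,d}$, for $\ell\geq1$, has $d$ leaves attached to each end. Bacs\'o et al.~\cite{Bacso} gave a $d$-approximation for the unweighted problem in $B_{\ell,d}$-free graphs, with running time $2^{\Oh(n^{3/4}\log n)}$. We know of no published improvement, and of no published quasipolynomial-time algorithm with a subpolynomial ratio for double brooms. Graphs excluding a forest do have large independent sets when their clique number is bounded~\cite{NSS,BB}, but here the clique number is unrestricted.

\paragraph*{Our results.}
Our main result concerns double brooms.

\begin{theorem}\label{thm:double}
Fix $\ell\geq1$ and $d\geq2$. Given a weighted $D_{\ell,d}$-free graph on $n$ vertices and an integer $2\leq K\leq n$, one can compute an $\Oh(\log n/\log K)$-approximation for \MWIS{} in time $n^{\Oh(K\log^3 n)}$.
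\end{theorem}

Taking $K=\lceil\log n\rceil$ gives ratio $\Oh(\log n/\log\log n)$ in time $n^{\Oh(\log^4 n)}$. Taking $K$ to be a small power of $n$ gives, for every fixed $\eps>0$, a constant ratio in time $2^{\Oh(n^\eps)}$.

For brooms we obtain a constant ratio in quasipolynomial time, by a reduction to star-free graphs that loses nothing.

\begin{theorem}\label{thm:broom}
Fix $\ell\geq1$ and $d\geq2$. If \MWIS{} has a polynomial-time $\rho$-approximation in $K_{1,2d-1}$-free graphs, then it has a $\rho$-approximation in $B_{\ell,d}$-free graphs that runs in time $n^{\Oh(\log^2 n)}$.
\end{theorem}

Berman's algorithm~\cite{Ber} yields $\rho=d$. The recent $(1/4+o(1))k$-approximation for $K_{1,k+1}$-free graphs~\cite{packing} yields $\rho=(1/2+o(1))d$. The linear dependence on $d$ is necessary: every $K_{1,d+1}$-free graph is $B_{\ell,d}$-free, and in these graphs the problem is hard to approximate within $\Omega(d)$~\cite{LM}.

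\paragraph*{A dichotomy.}
The \emph{reduct} of a tree is obtained by keeping only one leaf from each maximal set of leaves with a common neighbor. A tree whose reduct is a path is an induced subgraph of a double broom. Call a tree a \emph{triple broom} if its reduct is a subdivided claw and it is not equal to its reduct. Triple brooms are the only obstacle to a full classification.

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a graph none of whose components is a triple broom.
\begin{enumerate}
\item[(a)] If every component of $H$ is a subdivided claw or an induced subgraph of a double broom, then \MWIS{} in $H$-free graphs has an $\Oh(\log n/\log\log n)$-approximation in quasipolynomial time.
\item[(b)] Otherwise, for every $\eps>0$, even the unweighted problem has no quasipolynomial-time $2^{(\log n)^{1-\eps}}$-approximation in $H$-free graphs, unless every problem in $\mathsf{NP}$ has a randomized quasipolynomial-time algorithm.
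\end{enumerate}
\end{theorem}

The new part is (a). Part (b) combines known methods: the sparsification of Bonnet et al.~\cite{BTTW}, and gap amplification by lexicographic products, which Dvo\v{r}\'ak et al.~\cite{DFRR} applied to forbidden trees without twins in the parameterized setting.

We expect triple brooms to admit a polylogarithmic ratio as well, but we have not proved this. Every triple broom has at least seven vertices and contains the subdivided claw with legs of lengths $1,2,2$. Hence Theorem~\ref{thm:dichotomy} applies, in particular, to all $H$ that avoid this tree as an induced subgraph.

\paragraph*{Corollaries.}
Suppose $\mathcal C$ is a class of graphs of bounded chromatic number that contains all edgeless graphs. An independent set of maximum weight is then a constant-factor approximation of a maximum-weight induced subgraph from $\mathcal C$. So the dichotomy also holds for finding a maximum-weight induced forest, planar graph, or bipartite graph. Further, repeatedly removing an approximately largest independent set approximates the chromatic number within $\Oh(\log n)$ in broom-free graphs, and within $o(\log^2n)$ in case (a).

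\section{Overview}

\subsection{Brooms}

The algorithms for graphs without long induced paths or cycles~\cite{GL,PPR,GLPPR} use two properties. First, Gy\'arf\'as' path argument~\cite{Gya} gives a constant-size set $X$ such that $N[X]$ is a balanced separator. Second, connectivity is witnessed by polynomially many small objects. Together they yield a vertex whose neighborhood hits many witnesses, and branching on such vertices breaks the graph apart quickly.

Both properties can fail in broom-free graphs, which for large $d$ include all cubic expanders. However, both hold in every connected broom-free graph that contains a large induced star, because a long induced path leaving the star would complete a broom. We therefore branch for as long as a large star is present, and hand the remaining components to an algorithm for star-free graphs. This is done in Section~\ref{sec:broom}.

\subsection{Double brooms}

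When a double broom is excluded, large stars no longer force separators. Take a cubic bipartite expander and substitute a large complete bipartite graph for every vertex on one side. Every vertex is now the center of a large induced star, and the neighborhood of a constant-size set is not a balanced separator. Yet the graph is $D_{\ell,4}$-free for every odd $\ell$, because both ends of the path would have to lie on the unsubstituted side.

The remedy is to allow a second kind of separation. Let us grow an induced path from a star. When the path reaches length exactly $\ell$, its last vertex has fewer than $d$ independent neighbors in the unexplored part of the graph. We call a cut with this property \emph{thin}. Bacs\'o et al.~\cite{Bacso} used such cuts to remove small parts that they solved by exhaustive search. We use them inside the path argument, in the role usually played by connected components: a path that cannot be continued exposes a thin cut, we peel off the part behind it, and we backtrack.

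Either this search closes off a small part, or the neighborhood of the current path and the peeled parts together cover many vertices. The second event can happen only a few times. In Section~\ref{sec:structure} we conclude that, after deleting the neighborhoods of $\Oh(K)$ vertices, the whole graph falls along thin cuts into parts of size at most $n/K$.

In Section~\ref{sec:algorithm} we recurse on these parts. Guessing a few vertices of an optimum solution makes the deleted neighborhoods almost free. The thin cuts cost only an \emph{additive} constant in the ratio at each level of the recursion, so the final ratio is proportional to the depth. Section~\ref{sec:lower} contains the lower bounds.

\section{Preliminaries}

Weights are nonnegative integers, and $w(U)$ is the total weight of a set $U$. Running times omit factors polynomial in the bit length of the weights. For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all neighbors of its vertices, and $N(X)=N[X]\setminus X$. By $\alpha(U)$ we denote the largest size of an independent subset of $U$. Two disjoint sets are \emph{anticomplete} if no edge joins them. A \emph{$\rho$-approximation} returns an independent set $A$ with $w(S)\leq\rho\, w(A)$ for every independent set $S$.

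The integers $\ell\geq1$ and $d\geq2$ are fixed. A \emph{stub of length $i\geq0$} is a pair $(Y,y)$ such that $G[Y]$ consists of a path $v_0,\dots,v_i$ with $v_i=y$ and of $d$ further leaves attached to $v_0$. A \emph{star} is a pair $(v,I)$, where $I\subseteq N(v)$ is independent.

Every neighbor of a large star is the end of a short stub. A similar way of starting a broom appears in~\cite{NSS8}.

\begin{lemma}\label{lem:start}
Let $(v,I)$ be a star with $|I|\geq 2d-1$, let $X_0=I\cup\{v\}$, and let $u\in N(X_0)$. Then there is a stub $(Y,u)$ of length at most $2$ with $Y\subseteq X_0\cup\{u\}$. If $u$ is adjacent to $v$ or has at least $d$ neighbors in $I$, then the length can be taken to be at most $1$.
\end{lemma}
\begin{proof}
If $u$ has $d$ neighbors in $I$, they are the leaves of a stub of length $0$. Otherwise choose $d$ vertices of $I\setminus N(u)$ as the leaves. If $u$ is adjacent to $v$, use the path $v,u$. If not, then $u$ has a neighbor $z\in I$, and we use the path $v,z,u$.
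\end{proof}

\section{Branching in broom-free graphs}\label{sec:broom}

In this section we prove Theorem~\ref{thm:broom}. Put $L=2\ell+2$ and $q=2d+\ell$.

\begin{lemma}\label{lem:broomsep}
Let $G$ be a connected $B_{\ell,d}$-free graph on $n$ vertices that contains an induced $K_{1,2d-1}$. Then $G$ has diameter at most $L$, and there is a set $X$ of at most $q$ vertices such that every component of $G-N[X]$ has at most $n/2$ vertices.
\end{lemma}
\begin{proof}
Let $X_0$ induce $K_{1,2d-1}$. There is no induced path $u_0,\dots,u_\ell$ with $u_0\in N(X_0)$ and $u_1,\dots,u_\ell\notin N[X_0]$. Indeed, appending it to the stub that Lemma~\ref{lem:start} gives for $u_0$ would produce a broom containing $B_{\ell,d}$. In particular, every vertex is at distance at most $\ell$ from $X_0$, which bounds the diameter.

Call a component \emph{big} if it has more than $n/2$ vertices. If $G-N[X_0]$ has no big component, take $X=X_0$. Otherwise let $C_0$ be the big component and choose $u_0\in N(X_0)$ with a neighbor in $C_0$.

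Suppose that $C_i$ is the big component of $G-N[X_i]$ and that $u_i\in N(C_i)$. Put $X_{i+1}=X_i\cup\{u_i\}$, and stop with $X=X_{i+1}$ if $G-N[X_{i+1}]$ has no big component. Otherwise its big component $C_{i+1}$ is a component of $G[C_i]-N(u_i)$ and a proper subset of $C_i$. Since $C_i$ is connected, some $u_{i+1}\in C_i\cap N(u_i)$ has a neighbor in $C_{i+1}$.

The vertices $u_0,u_1,\dots$ form an induced path, and all but the first lie outside $N[X_0]$. Hence $u_\ell$ is never defined, and $|X|\leq 2d+\ell$.
\end{proof}

We choose the branching vertex with the buckets and the logarithmic potential of~\cite{PPR,GLPPR}, keeping only short paths. The \emph{bucket} $\mathcal B^G_{a,b}$ of two distinct vertices $a,b$ is the set of all $a$--$b$ paths in $G$ with at most $L$ edges. A vertex $x$ is a \emph{pivot} if, for at least a $\frac1{2q}$ fraction of all pairs $\{a,b\}$, the bucket $\mathcal B^G_{a,b}$ is nonempty and $N[x]$ meets at least a $\frac1q$ fraction of its paths. This can be tested in polynomial time.

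\begin{lemma}\label{lem:pivot}
Every graph satisfying the assumptions of Lemma~\ref{lem:broomsep} has a pivot.
\end{lemma}
\begin{proof}
By the bound on the diameter, all buckets are nonempty. Let $X$ be given by Lemma~\ref{lem:broomsep}. At most $\frac n2(\frac n2-1)\leq\frac12\binom n2$ pairs lie within a single component of $G-N[X]$. For each other pair, $N[X]$ meets all paths of the bucket, so $N[x]$ meets at least a $\frac1q$ fraction of them for some $x\in X$. One vertex of $X$ serves at least a $\frac1q$ fraction of these pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:broom}]
The algorithm applies the first applicable rule.
\begin{enumerate}
\item If $G$ is $K_{1,2d-1}$-free, run the assumed $\rho$-approximation.
\item If $G$ is disconnected, return the union of the recursive solutions for its components.
\item Find a pivot $x$. Recurse on $G-x$ (the \emph{failure branch}) and on $G-N[x]$ (the \emph{success branch}), add $x$ to the second solution, and return the heavier of the two.
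\end{enumerate}
Rules 2 and 3 preserve the ratio $\rho$, so it remains to bound the size of the recursion tree. Define
\[
\Phi(G)=\sum_{\{a,b\}\subseteq V(G)}\ln\bigl(1+|\mathcal B^G_{a,b}|\bigr).
\]
This potential does not increase when vertices are deleted, and it is $\Oh(m^2\log n)$ for a graph on at most $m\leq n$ vertices.

Fix a root-to-leaf path, and consider its nodes whose graphs have more than $m/2$ and at most $m$ vertices. A success branch at such a node removes at least a $\frac1q$ fraction of the paths from $\Omega(m^2)$ nonempty buckets, where a bucket that loses an endpoint is regarded as emptied. For $b\geq1$ we have
\[
1+\Bigl(1-\frac1q\Bigr)b\leq\Bigl(1-\frac1{2q}\Bigr)(1+b),
\]
so $\Phi$ drops by $\Omega(m^2)$. Hence these nodes contribute $\Oh(\log n)$ success branches. Summing over the powers of two $m$, the whole path has $\Oh(\log^2n)$ success branches.

The tree has depth at most $n$. A node with a nonempty graph is determined by its depth, the positions of the success branches above it, and one vertex of its graph, which identifies the component chosen at every application of Rule~2. So there are $n^{\Oh(\log^2n)}$ such nodes. Each of them has at most two children with an empty graph, and the theorem follows.
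\end{proof}

\section{Thin cuts in double-broom-free graphs}\label{sec:structure}

A set $P$ is \emph{$c$-thin towards} a disjoint set $Q$ if $\alpha(N(v)\cap Q)\leq c$ for every $v\in P$. This relation is not symmetric. A \emph{$(c,\sigma)$-peeling} of a set $U$ is a sequence $(P_1,\dots,P_m)$ of disjoint, possibly empty, subsets of $U$ such that each $P_i$ has at most $\sigma$ vertices and is $c$-thin towards $U\setminus(P_1\cup\dots\cup P_i)$. Its \emph{remainder} is $U\setminus(P_1\cup\dots\cup P_m)$, and the peeling is \emph{complete} if the remainder is empty.

We use two immediate facts. Intersecting every part of a peeling of $U$ with a subset $U'\subseteq U$ gives a peeling of $U'$, called its \emph{restriction}. A peeling of $U$ followed by a peeling of its remainder is again a peeling of $U$.

From now on, let
\[
c=d^3\qquad\text{and}\qquad k=d^2+\ell+1.
\]
The goal of this section is the following statement.

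\begin{theorem}\label{thm:structure}
Given a $D_{\ell,d}$-free graph $G$ on $n$ vertices and an integer $\sigma\geq1$, one can find in polynomial time a set $X$ of at most $kn/\sigma$ vertices and a complete $(c,\sigma)$-peeling of $V(G)\setminus N[X]$.
\end{theorem}

Fix $G$ and $\sigma$. A \emph{breakup of $U$ of order $j$} consists of a set $X\subseteq V(G)$ with $|X|\leq j$ and a $(c,\sigma)$-peeling of $U\setminus N[X]$ whose remainder has fewer than $|U|-\sigma$ vertices. We first explore the graph from a stub.

\begin{lemma}\label{lem:grow}
Let $(Y,y)$ be a stub of length $i\leq\ell$, and let $U\subseteq V(G)\setminus Y$ be anticomplete to $Y\setminus\{y\}$. In polynomial time one can find either
\begin{enumerate}
\item[(i)] a set $P\subseteq U$ with $|P|\leq\sigma$ such that $P\cup\{y\}$ is $(d-1)$-thin towards $U\setminus P$; or
\item[(ii)] a breakup of $U$ of order $\ell-i$.
\end{enumerate}
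\end{lemma}
\begin{proof}
We use induction on $\ell-i$. If $i=\ell$, then $d$ independent neighbors of $y$ in $U$ would form $D_{\ell,d}$ together with $Y$. So (i) holds with $P=\emptyset$.

Let $i<\ell$. Put $W_0=U\setminus N(y)$, and let $u_1,\dots,u_r$ be the neighbors of $y$ in $U$. Each pair $(Y\cup\{u_j\},u_j)$ is a stub of length $i+1$. Moreover, $W_0$ is anticomplete to $Y$ and does not contain $u_j$. For $j=1,\dots,r$, apply the induction hypothesis to this stub and the set $W_{j-1}\subseteq W_0$. If the outcome is a set $P_j$ as in (i), put $W_j=W_{j-1}\setminus P_j$ and continue. Note that $(P_1,\dots,P_j)$ is a $(c,\sigma)$-peeling of $W_0$ with remainder $W_j$.

Suppose that the $j$th call returns a breakup of $W_{j-1}$, with set $X'$. Put $X=X'\cup\{y\}$, so that $U\setminus N[X]=W_0\setminus N[X']$. Restrict $(P_1,\dots,P_{j-1})$ to this set and append the returned peeling. The remainder has fewer than $|W_{j-1}|-\sigma\leq|U|-\sigma$ vertices, so we have obtained (ii).

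Suppose now that all calls return (i), and let
\[
P=U\setminus W_r=\{u_1,\dots,u_r\}\cup P_1\cup\dots\cup P_r.
\]
Each set $P_j\cup\{u_j\}$ is $(d-1)$-thin towards $W_j\supseteq W_r$, and $y$ has no neighbor in $W_r$. Hence, if $|P|\leq\sigma$, then $P$ satisfies (i). Otherwise $|W_r|<|U|-\sigma$, and $X=\{y\}$ with the peeling $(P_1,\dots,P_r)$ satisfies (ii).

The recursion has depth at most $\ell$ and every call makes at most $n$ subcalls, so the running time is polynomial.
\end{proof}

Next we remove the need for a given stub. The stubs of Lemma~\ref{lem:start} may have length $2$, which is too long when $\ell=1$. In that case we show that the vertices needing length $2$ induce a graph of bounded independence number, so they can be left unexplored.

\begin{lemma}\label{lem:step}
For every nonempty $U\subseteq V(G)$, one can find in polynomial time either a nonempty set $P\subseteq U$ with $|P|\leq\sigma$ that is $c$-thin towards $U\setminus P$, or a breakup of $U$ of order $k$.
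\end{lemma}
\begin{proof}
Take any $v\in U$. If $\alpha(N(v)\cap U)<d^2$, return $P=\{v\}$. Otherwise find, by exhaustive search, a star $(v,I)$ in $G[U]$ with $|I|=d^2\geq2d-1$. Put $X_0=I\cup\{v\}$.

If $\ell\geq2$, let $Z=\emptyset$. If $\ell=1$, let $Z$ be the set of vertices of $U\setminus N[v]$ that have at least one and at most $d-1$ neighbors in $I$. We claim that
\begin{equation}\label{eq:Z}
\alpha(Z)\leq d^2(d-1).
\end{equation}
Otherwise $\ell=1$ and, by the pigeonhole principle, some $z\in I$ has $d$ independent neighbors in $Z$. Together they have at most $d(d-1)$ neighbors in $I$, one of which is $z$. So $d$ vertices of $I$ are adjacent to none of them. These two sets of $d$ vertices, together with the edge $vz$, induce $D_{1,d}$, a contradiction.

Let $W_0=U\setminus N[X_0]$, and let $u_1,\dots,u_r$ be the vertices of $(U\cap N(X_0))\setminus Z$. By Lemma~\ref{lem:start} and the choice of $Z$, for every $j$ there is a stub $(Y_j,u_j)$ of length at most $\ell$ with $Y_j\setminus\{u_j\}\subseteq X_0$. Thus $W_0$ is disjoint from $Y_j$ and anticomplete to $Y_j\setminus\{u_j\}$. For $j=1,\dots,r$, apply Lemma~\ref{lem:grow} to $(Y_j,u_j)$ and $W_{j-1}$. If it returns a set $P_j$, put $W_j=W_{j-1}\setminus P_j$ and continue.

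If the $j$th call returns a breakup with set $X'$, put $X=X_0\cup X'$. Restrict $(P_1,\dots,P_{j-1})$ to $U\setminus N[X]=W_0\setminus N[X']$ and append the returned peeling. This is a breakup of $U$ of order $d^2+1+\ell=k$.

Otherwise let
\[
P=U\setminus(W_r\cup Z)=X_0\cup\{u_1,\dots,u_r\}\cup P_1\cup\dots\cup P_r.
\]
This set contains $v$ and is $(d-1)$-thin towards $W_r$. By \eqref{eq:Z}, every $p\in P$ satisfies
\[
\alpha\bigl(N(p)\cap(W_r\cup Z)\bigr)\leq(d-1)+d^2(d-1)\leq c.
\]
If $|P|\leq\sigma$, we return $P$. If not, then $|W_r|<|U|-\sigma$, and $X_0$ with the peeling $(P_1,\dots,P_r)$ is a breakup of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We maintain a set $X$ and a $(c,\sigma)$-peeling of $V(G)\setminus N[X]$, both initially empty. While the remainder $U$ is nonempty, apply Lemma~\ref{lem:step} to $U$. If we get a set $P$, append it to the peeling. If we get a breakup with set $X'$, add $X'$ to $X$, restrict the current peeling to the new set $V(G)\setminus N[X]$, and append the peeling of the breakup.

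Every step shrinks the remainder, and a breakup shrinks it by more than $\sigma$. So there are at most $n$ steps, of which at most $n/\sigma$ are breakups. Therefore $|X|\leq kn/\sigma$.
\end{proof}

\section{The approximation algorithm}\label{sec:algorithm}

To use Theorem~\ref{thm:structure}, we have to pay for the deleted neighborhoods and for the thin cuts. We treat these costs in turn.

\subsection{Making neighborhoods light}

The following lemma is the guessing step of Chudnovsky et al.~\cite{CPPT}. We include the short proof.

\begin{lemma}\label{lem:light}
Let $S$ be an independent set in a weighted graph on at most $n$ vertices, and let $0<\delta<1$. There is a set $J\subseteq S$ with $|J|\leq\lceil\delta^{-1}\ln(n+1)\rceil$ such that every vertex $v\notin N[J]$ satisfies $w(S\cap N[v])\leq\delta\,w(S)$.
\end{lemma}
\begin{proof}
Start with $J=\emptyset$, and let $Z$ be the set of vertices outside $N[J]$ that violate the inequality. If $Z\neq\emptyset$, then
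\[
\sum_{s\in S}w(s)\,|N[s]\cap Z|=\sum_{v\in Z}w(S\cap N[v])>\delta\,w(S)\,|Z|.
\]
So some $s\in S$ has $|N[s]\cap Z|>\delta|Z|$, and we add it to $J$. After $t$ steps we have $|Z|\leq ne^{-\delta t}$, which is less than $1$ for $t=\lceil\delta^{-1}\ln(n+1)\rceil$.
\end{proof}

Since $S\cap N[J]=J$, for this set $J$ and every set $X$ disjoint from $N[J]$ we get
\begin{equation}\label{eq:light}
w(J)+w\bigl(S\setminus N[J\cup X]\bigr)\geq(1-\delta|X|)\,w(S).
\end{equation}

\subsection{Combining solutions across thin cuts}

When all parts are single vertices, the next lemma is the local-ratio algorithm for graphs of bounded inductive independence number~\cite{AADK,YB}. The same accounting works for parts that are solved approximately.

\begin{lemma}\label{lem:combine}
Let $(P_1,\dots,P_m)$ be a complete $(c,\sigma)$-peeling of $V(G)$. Suppose that a $\rho$-approximation is available for arbitrarily weighted induced subgraphs of $G$ on at most $\sigma$ vertices. Then a $(\rho+c)$-approximation for $(G,w)$ can be computed in polynomial time, using one call for each nonempty part.
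\end{lemma}
\begin{proof}
For $i=1,\dots,m$, define the residual weight of each $v\in P_i$ by
\[
r(v)=w(v)-r\bigl(N(v)\cap(A_1\cup\dots\cup A_{i-1})\bigr),
\]
and let $A_i$ be a $\rho$-approximate solution, with respect to $r$, in the graph induced by the vertices of $P_i$ of positive residual weight. Put $A^\ast=A_1\cup\dots\cup A_m$. Then start with $A=\emptyset$ and, for $i=m,\dots,1$, add to $A$ all vertices of $A_i$ that have no neighbor in $A$. The resulting set $A$ is independent.

For $u\in P_i$, let $N^+(u)=N(u)\cap(P_{i+1}\cup\dots\cup P_m)$. By the definition of $r$, every vertex set $T$ satisfies
\begin{equation}\label{eq:residual}
w(T)=r(T)+\sum_{u\in A^\ast}r(u)\,|N^+(u)\cap T|.
\end{equation}
Every $u\in A^\ast\setminus A$ has $N^+(u)\cap A\neq\emptyset$, and $r$ is positive on $A^\ast$. So \eqref{eq:residual} gives $w(A)\geq r(A^\ast)$.

Now let $S$ be any independent set. We have $r(S\cap P_i)\leq\rho\,r(A_i)$ for every $i$, and thinness gives $|N^+(u)\cap S|\leq c$ for every $u$. Using \eqref{eq:residual} again, we obtain $w(S)\leq(\rho+c)\,r(A^\ast)\leq(\rho+c)\,w(A)$.
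\end{proof}

\subsection{Recursion}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Let $h=\lceil\log n/\log K\rceil$ and $\delta=1/(2hkK)$. For $j=0,\dots,h$ we define a procedure $\mathsf{Solve}_j$ that accepts weighted induced subgraphs $F$ of the input graph on at most $K^j$ vertices. The procedure $\mathsf{Solve}_0$ returns $V(F)$, which has at most one vertex. For $j\geq1$, the procedure $\mathsf{Solve}_j$ does the following for every independent set $J$ of $F$ of size at most $\lceil\delta^{-1}\ln(n+1)\rceil$.
\begin{enumerate}
\item Apply Theorem~\ref{thm:structure} to $F-N[J]$ with $\sigma=K^{j-1}$. This gives a set $X$ of at most $kK$ vertices of $F-N[J]$ and a complete $(c,K^{j-1})$-peeling of $V(F)\setminus N[J\cup X]$.
\item Apply Lemma~\ref{lem:combine} to this peeling, using $\mathsf{Solve}_{j-1}$ on the parts. Let $A$ be the result, and record the independent set $J\cup A$.
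\end{enumerate}
It returns the heaviest recorded set.

Let $\lambda=(1-\frac1{2h})^{-1}$. We show by induction that $\mathsf{Solve}_j$ has ratio $\rho_j=(1+cj)\lambda^j$. This is clear for $j=0$. For $j\geq1$, let $S$ be an optimum solution in $F$, and consider the iteration in which $J$ is the set given by Lemma~\ref{lem:light}. Since $\delta|X|\leq\frac1{2h}$, inequality \eqref{eq:light} and Lemma~\ref{lem:combine} give
\[
\lambda^{-1}w(S)\leq w(J)+(\rho_{j-1}+c)\,w(A)\leq(\rho_{j-1}+c)\,w(J\cup A).
\]
As $\lambda(\rho_{j-1}+c)\leq\rho_j$, the induction is complete. Bernoulli's inequality gives $\lambda^h\leq2$, so $\mathsf{Solve}_h$ has ratio at most $2(1+ch)=\Oh(\log n/\log K)$.

Each call tries $n^{\Oh(hK\log n)}$ sets $J$ and makes at most $n$ subcalls for each. The recursion has depth $h$, and the weights passed to subcalls never exceed the original ones. The total running time is $n^{\Oh(h^2K\log n)}\leq n^{\Oh(K\log^3n)}$.
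\end{proof}

\subsection{Disconnected forbidden graphs}

Gartland and Lokshtanov~\cite{GL} reduced exact \MWIS{} in $H$-free graphs to the components of $H$. For approximation, such a reduction follows directly from Lemma~\ref{lem:light}.

\begin{lemma}\label{lem:union}
Let $H$ be the disjoint union of nonempty graphs $H_1$ and $H_2$, and let $\rho(n)$ be nondecreasing. If \MWIS{} has quasipolynomial-time $\rho(n)$-approximations in $H_1$-free graphs and in $H_2$-free graphs, then it has a quasipolynomial-time $2\rho(n)$-approximation in $H$-free graphs.
\end{lemma}
\begin{proof}
Let $\delta=1/(2|V(H_1)|)$, and try every independent set $J$ of size at most $\lceil\delta^{-1}\ln(n+1)\rceil$. If $G-N[J]$ is $H_1$-free, put $X=\emptyset$. Otherwise let $X$ induce a copy of $H_1$ in $G-N[J]$; then $G-N[J\cup X]$ is $H_2$-free. In either case we can compute a $\rho(n)$-approximation $A$ in $G-N[J\cup X]$. Return the heaviest of the sets $J\cup A$. The ratio follows from \eqref{eq:light}.
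\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(a)]
Let $T$ be a component of $H$. If $T$ is a subdivided claw, then \MWIS{} in $T$-free graphs can be solved exactly in quasipolynomial time~\cite{claws}. If $T$ is an induced subgraph of a double broom, then $T$-free graphs exclude that double broom, and Theorem~\ref{thm:double} applies with $K=\max(2,\lceil\log n\rceil)$. A constant number of applications of Lemma~\ref{lem:union} finishes the proof.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We now prove Theorem~\ref{thm:dichotomy}(b). Call a graph $F$ \emph{hard} if the conclusion of (b) holds for $F$-free graphs. Every graph with a hard induced subgraph is hard. Throughout, we may assume that $0<\eps<1$.

A \emph{module} is a vertex set $M$ such that every vertex outside $M$ is adjacent to all or to none of $M$. A graph is \emph{prime} if every module has at most one vertex or is the whole vertex set. The \emph{lexicographic product} of $G_1$ and $G_2$ replaces each vertex of $G_1$ by a copy of $G_2$, and each edge by all edges between the two copies. Its independence number is $\alpha(G_1)\alpha(G_2)$.

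If $F$ is prime and both factors are $F$-free, then so is the product. Indeed, an induced copy of $F$ meets every copy of $G_2$ in a module of $F$. So it either lies within one copy of $G_2$, or meets each copy at most once and projects to an induced copy of $F$ in $G_1$.

\begin{lemma}\label{lem:prime}
Every connected prime graph $F$ that is neither a path nor a subdivided claw is hard.
\end{lemma}
\begin{proof}
For some $\gamma_0>0$ it is $\mathsf{NP}$-hard to distinguish, given a graph $G_0$ of maximum degree at most $3$ and a number $a_0$, between $\alpha(G_0)\geq a_0$ and $\alpha(G_0)\leq(1-\gamma_0)a_0$~\cite{AK}. Since $\alpha(G_0)\geq|V(G_0)|/4$, we may assume that $a_0\geq|V(G_0)|/4$, and so $|E(G_0)|\leq6a_0$.

Let $f=|V(F)|$, and obtain $G$ by subdividing every edge of $G_0$ with $2f$ vertices. Then $\alpha(G)=\alpha(G_0)+f|E(G_0)|$~\cite{Pol}. Hence it is $\mathsf{NP}$-hard to distinguish $\alpha(G)\geq a$ from $\alpha(G)\leq(1-\gamma)a$, where $a=a_0+f|E(G_0)|$ and $\gamma=\gamma_0/(1+6f)$. Every connected induced subgraph of $G$ on $f$ vertices is a path or a subdivided claw, so $G$ is $F$-free.

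Let $N=|V(G)|$ and $t=\lceil(\log N)^{1/\eps}\rceil$. The $t$th lexicographic power of $G$ is $F$-free and has quasipolynomially many vertices, namely $n=N^t$. The gap becomes $(1-\gamma)^{-t}=2^{\Omega(t)}$, whereas
\[
(\log n)^{1-\eps}=(t\log N)^{1-\eps}\leq t^{1-\eps^2}=o(t).
\]
So a $2^{(\log n)^{1-\eps}}$-approximation distinguishes the two cases for all large $N$.
\end{proof}

The cycles $C_3$ and $C_4$ are not prime. Their hardness follows from the reduction of Bonnet et al.~\cite{BTTW}; we recall a version with unoptimized parameters.

\begin{lemma}\label{lem:short}
The graphs $C_3$ and $C_4$ are hard.
\end{lemma}
\begin{proof}
Given a graph $G$ on $N$ vertices, put $m=N^{14}$, $t=N^{13}$, and $p=N^{-12}$. Replace every vertex $v$ by an independent set $V_v$ of size $m$. For each edge $uv$, join each vertex of $V_u$ to each vertex of $V_v$ independently with probability $p$.

The expected number of cycles of length $3$ or $4$ is at most $(Nmp)^3+(Nmp)^4\leq2N^{12}$. So with probability $1-o(1)$ there are at most $t$ of them. Delete one vertex from each such cycle and call the result $G'$. The probability that, for some edge $uv$, there are anticomplete $t$-element subsets of $V_u$ and $V_v$ is at most
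\[
N^2(em/t)^{2t}e^{-pt^2}=N^2\bigl((eN)^2e^{-N}\bigr)^t=o(1).
\]
If there are no such subsets, then for each independent set of $G'$, the vertices $v$ for which it contains at least $t$ vertices of $V_v$ are independent in $G$. Hence, with probability $1-o(1)$,
\[
\tfrac12m\,\alpha(G)\leq m\,\alpha(G)-t\leq\alpha(G')\leq m\,\alpha(G)+Nt\leq2m\,\alpha(G).
\]
The graph $G'$ has $n\leq N^{15}$ vertices. A $2^{(\log n)^{1-\eps}}$-approximation for $G'$ would therefore estimate $\alpha(G)$ within $N^{o(1)}$, which is $\mathsf{NP}$-hard~\cite{Zuc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(b)]
If $H$ is not a forest, then it contains an induced cycle. Cycles of length at least $5$ are prime, so this cycle is hard by Lemma~\ref{lem:prime} or Lemma~\ref{lem:short}.

Suppose that $H$ is a forest. It has a component $T$ that is not a subdivided claw, not a triple broom, and not an induced subgraph of a double broom. So the reduct $F$ of $T$ is neither a path nor a subdivided claw. As $T$ is not a star, passing to the reduct creates no new leaves. Hence no two leaves of $F$ have a common neighbor.

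We claim that $F$ is prime. Suppose $M$ is a module with $2\leq|M|<|V(F)|$. By connectivity, some vertex $u\notin M$ is adjacent to all of $M$. An edge inside $M$ would create a triangle, and a second neighbor of $M$ outside $M$ would create a $4$-cycle. So $M$ consists of leaves attached to $u$, a contradiction.

Thus $F$ is hard by Lemma~\ref{lem:prime}, and it is an induced subgraph of $H$.
\end{proof}

\end{document}
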